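\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\newcommand{\suppB}{\supp^{\rm B}}
\newcommand{\suppC}{\supp^{\rm C}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\cV}{\mathcal V}
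\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\unit}{\mathbf 1}
\newcommand{\Ga}{\varGamma}
\newcommand{\ws}{\widetilde{\sigma}}

\numberwithin{equation}{section}

\title[Faithfulness of extended support via minimal supports]{Faithfulness of extended noncommutative support varieties via minimal supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cai and Vashaw used Rickard idempotents to extend a support datum from the compact objects of a monoidal triangulated category to all objects, and decided in three settings whether the extension detects the zero object. We deduce all three results from one criterion, proved by choosing a compact object of minimal support among those which do not annihilate a given object. The proof uses neither a classification of thick ideals nor a local-to-global principle, and it removes the standing assumption of a Noetherian spectrum or a thick generator. It also shows that the central cohomological support of a finite tensor category has a faithful extension under weak finite generation alone.
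\end{abstract}

\maketitle

\section{Introduction}
\label{sect-intro}

Support varieties are first defined for small objects, such as finite-dimensional representations or perfect complexes. Their applications often require supports for big objects too. Benson--Carlson--Rickard defined these for representations of a finite group \cite{BCR96} and combined them with Rickard's idempotent modules \cite{Rickard} to classify thick ideals \cite{BCR97}. General theories were later built by Benson--Iyengar--Krause \cite{BIK}, Balmer--Favi \cite{BF} and Stevenson \cite{Stevenson}.

For monoidal triangulated categories without a braiding, Nakano--Vashaw--Yakimov showed that a suitable support for big objects computes the Balmer spectrum \cite{NVY1}. One of their requirements is that the support be \emph{faithful}: only the zero object has empty support. This led Cai and Vashaw \cite{CV} to attach to any support datum $(X,\sigma)$ on the compact part $\bK^c$ of $\bK$ the sets
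\begin{equation}
\label{eq-ext}
\ws(A):=\{x\in X : \Ga_{\cV(x)}\unit\otimes L_{\cZ(x)}\unit\otimes A\not\cong 0\},\qquad A\in\bK.
\end{equation}
Here $\cV(x)=\overline{\{x\}}$ and $\cZ(x)=\{y\in X: x\notin\overline{\{y\}}\}$, while $\Ga$ and $L$ are the Rickard idempotent functors. The purpose of this paper is to give a short proof of their main theorem. The terminology is recalled in Sections \ref{sect-background} and \ref{sect-extension}.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{CV}}]
\label{thm-main}
Let $\bK$ be a rigidly-compactly-generated monoidal triangulated category, and let $(X,\sigma)$ be a support datum on $\bK^c$.
\begin{enumerate}
\item Suppose that $\sigma$ is tensorial and $X$ is Noetherian. Then $\sigma$ has an extension to $\bK$ defined by Rickard idempotents. If the universal map $\eta:X\to\Spc\bK^c$ has a continuous left inverse $\rho$ with $\eta\rho(\bP)\subseteq\bP$ for every prime $\bP$, then this extension is $\ws$, and it is faithful.
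\item Suppose that $\sigma$ is tensorial and realizing and $\Spc\bK^c$ is Noetherian. Then $\ws$ is an extension of $\sigma$. It is faithful exactly when $\eta^{-1}(\overline{\{\bP\}})$ has a unique generic point for every prime $\bP$.
\item Suppose that $\Spc\bK^c$ is Noetherian and that $\sigma(a)=\rho(\suppB(a))$ for all $a\in\bK^c$, where $\rho:\Spc\bK^c\to X$ is a closed continuous surjection. Then $\ws$ is a faithful extension of $\sigma$.
\end{enumerate}
\end{theorem}

The statement in \cite{CV} also assumes that $\bK^c$ has a Noetherian spectrum or a thick generator, that $\sigma$ is faithful, and in (1) that $X$ is sober. We will not need these assumptions.

We treat the three parts together. For a prime ideal $\bP$ of $\bK^c$, put
\begin{equation}
\label{eq-sigmaP}
\sigma_{\bP}:=\bigcap_{a\in\bK^c\setminus\bP}\sigma(a).
\end{equation}
Say that $\sigma$ satisfies (DCC) if every descending chain of sets of the form $\sigma(a)$, with $a\in\bK^c$, stabilizes.

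\begin{theorem}
\label{thm-criterion}
Let $(X,\sigma)$ be any support datum on $\bK^c$ satisfying \textup{(DCC)}. Then $\ws(A)\neq\varnothing$ for all nonzero $A\in\bK$ if and only if $\sigma_{\bP}$ has a generic point for every prime $\bP$.
\end{theorem}

The idea is as follows. Given $A\not\cong0$, choose a compact object $a$ with $a\otimes A\not\cong0$ whose support is minimal. Minimality forces $\sigma(a)$ to be one of the sets $\sigma_{\bP}$, so it has a generic point $x$. Both idempotents in \eqref{eq-ext} then leave $a\otimes A$ unchanged, and so $x\in\ws(A)$. In each part of Theorem \ref{thm-main}, the sets $\sigma_\bP$ are computed in a few lines.

The criterion applies just as directly to the central cohomological support of \cite{NVY3}.

\begin{theorem}
\label{thm-central}
Let $\bC$ be a finite tensor category such that $\Ext^\bullet_{\bC}(a,a)$ is a finitely generated module over the categorical center $C^\bullet$ for every $a\in\bC$. Then \eqref{eq-ext} defines a faithful extension of the central cohomological support to $\underline{\operatorname{Ind}(\bC)}$.
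\end{theorem}

In \cite[Theorem 1.2]{CV} this is proved under further hypotheses, which include either tensoriality of the central support or Noetherianity of $\Spc\underline{\bC}$.

The closest earlier argument is that of \cite{CV}. It starts from the classification of thick ideals \cite{Rowe,NVY4}, deduces a formula for the idempotents of a union, and shows as in \cite{BF} that $\Ga_V\unit\otimes L_W\unit$ depends only on $V\setminus W$. It then proves a local-to-global principle, following \cite{Stevenson,BHS}, and this gives (1). Parts (2) and (3) are derived from the case of the Balmer support, by computing the supports of the idempotents and proving a tensor product formula. None of these steps occurs below, nor do we use the lattice-theoretic classification and Mayer--Vietoris results of \cite{DDM,Krause}. The only theorem quoted without proof on the way to Theorems \ref{thm-main} and \ref{thm-criterion} is Neeman's theorem on finite localizations, which already underlies the definition \eqref{eq-ext}.

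Several ingredients are borrowed. The generic point condition was found by Cai and Vashaw in the setting of (2). Choosing a minimal support is a form of the Noetherian induction familiar from \cite{Foxby,NeemanChrom}, and versions of it drive the local-to-global arguments just cited. Lemmas \ref{lem-prime} and \ref{lem-idem} are known, and Proposition \ref{prop-extension} adapts \cite[Proposition 7.17]{BF} and \cite[Proposition 3.8]{CV}. We include their proofs so that the whole argument is visible.

Section \ref{sect-background} contains the definitions and two lemmas on prime ideals, and Section \ref{sect-extension} constructs the extensions. Theorems \ref{thm-criterion} and \ref{thm-main} are proved in Section \ref{sect-faithful}, and Theorem \ref{thm-central} in Section \ref{sect-central}.

\section{Prime ideals and support data}
\label{sect-background}

Throughout, $\bK$ is a \emph{rigidly-compactly-generated monoidal triangulated category}. This means that $\bK$ is a compactly generated triangulated category with a biexact monoidal product preserving coproducts in each variable, and that the compact objects form a monoidal subcategory $\bK^c$ in which every object has a left and a right dual. No braiding is assumed. The letters $a,b,c,d$ denote compact objects, and $A,B$ denote arbitrary objects.

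A \emph{thick ideal} is a thick subcategory of $\bK^c$ which is stable under tensoring on both sides with compact objects. We write $\langle a\rangle$ for the thick ideal generated by $a$, and $\thick(\bS)$ and $\Loc(\bS)$ for the thick and the localizing subcategory generated by a class $\bS$. The preimage of a thick subcategory under an exact functor is thick. Applying this to one variable at a time gives
\begin{equation}
\label{eq-thick}
\thick(\bS)\otimes\thick(\bT)\subseteq\thick(\bS\otimes\bT).
\end{equation}
In particular, if $\bS\subseteq\bK^c$ is stable under tensoring on both sides with compact objects, then $\thick(\bS)$ is a thick ideal.

A proper thick ideal $\bP$ is \emph{prime} if, for thick ideals $\bI$ and $\bJ$, the containment $\bI\otimes\bJ\subseteq\bP$ forces $\bI\subseteq\bP$ or $\bJ\subseteq\bP$. The primes form the \emph{Balmer spectrum} $\Spc\bK^c$ \cite{Balmer,BKS,NVY1}. Its closed subsets are the intersections of the sets $\suppB(a)=\{\bP:a\notin\bP\}$. Hence
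\begin{equation}
\label{eq-closure}
\overline{\{\bP\}}=\bigcap_{a\notin\bP}\suppB(a)=\{\bQ\in\Spc\bK^c:\bQ\subseteq\bP\}.
\end{equation}

The first lemma is standard; compare \cite{Balmer} and \cite[Proposition 4.1.1]{NVY2}.

\begin{lemma}
\label{lem-prime}
If $\bI$ is a thick ideal and $a\notin\bI$, then there is a prime $\bP\supseteq\bI$ with $a\notin\bP$.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose $\bP$ maximal among the thick ideals which contain $\bI$ but not $a$. Suppose that $\bJ_1\otimes\bJ_2\subseteq\bP$ for thick ideals $\bJ_1,\bJ_2\not\subseteq\bP$. By maximality, both thick ideals $\thick(\bP\cup\bJ_i)$ contain $a$. Their product lies in $\bP$ by \eqref{eq-thick}, so $(a\otimes a^*)\otimes a\in\bP$, where $a^*$ is a dual of $a$. The duality axioms make $a$ a retract of this object. Thus $a\in\bP$, a contradiction.
\end{proof}

\begin{definition}
\label{def-support}
A \emph{support datum} $(X,\sigma)$ assigns to each compact object a closed subset of a $T_0$ space $X$, subject to the following rules:
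\begin{enumerate}
\item $\sigma(0)=\varnothing$ and $\sigma(\unit)=X$;
\item $\sigma(a\oplus b)=\sigma(a)\cup\sigma(b)$;
\item $\sigma(\Sigma a)=\sigma(a)$;
\item $\sigma(a)\subseteq\sigma(b)\cup\sigma(c)$ for each distinguished triangle $a\to b\to c\to\Sigma a$;
\item $\sigma(a\otimes b)\subseteq\sigma(a)\cap\sigma(b)$.
\end{enumerate}
It is \emph{tensorial} if $\bigcup_{b\in\bK^c}\sigma(a\otimes b\otimes c)=\sigma(a)\cap\sigma(c)$ for all $a$ and $c$. It is \emph{realizing} if every closed subset of $X$ is of the form $\sigma(a)$.

An \emph{extension} of $\sigma$ assigns a subset of $X$ to each object of $\bK$, agrees with $\sigma$ on $\bK^c$, takes arbitrary coproducts to unions, and satisfies (3)--(5) for all objects. A support datum or an extension is \emph{faithful} if nonzero objects have nonempty support.
\end{definition}

For example, $\suppB$ is a support datum. For any support datum and any $S\subseteq X$, the rules show that
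\[
\Theta(S):=\{a\in\bK^c:\sigma(a)\subseteq S\}
\]
is a thick ideal. In particular, $\sigma(b)\subseteq\sigma(a)$ for $b\in\langle a\rangle$. Since supports are closed,
\begin{equation}
\label{eq-Z}
\Theta(\cZ(x))=\{a\in\bK^c: x\notin\sigma(a)\}.
\end{equation}
If $\sigma$ is tensorial, this ideal is prime: when $a$ and $c$ lie outside it, so does some $(a\otimes b)\otimes c$. It is then denoted $\eta(x)$. The resulting \emph{universal map} $\eta:X\to\Spc\bK^c$ is characterized by $\sigma(a)=\eta^{-1}(\suppB(a))$.

A \emph{generic point} of a closed set $V\subseteq X$ is a point $x$ with $V=\cV(x)$. It is unique if it exists, because $X$ is $T_0$.

The second lemma says that the intersection \eqref{eq-sigmaP} is attained.

\begin{lemma}
\label{lem-least}
Suppose that $\sigma$ satisfies \textup{(DCC)}. If $\bP$ is prime and $a\notin\bP$, then there is an object $b\in\langle a\rangle\setminus\bP$ with $\sigma(b)=\sigma_\bP$.
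\end{lemma}

\begin{proof}
Choose $b\in\langle a\rangle\setminus\bP$ with $\sigma(b)$ minimal, and let $c\notin\bP$. As $\bP$ is prime, some $d\in\langle b\rangle\otimes\langle c\rangle$ lies outside $\bP$. We have $d\in\langle a\rangle$ and $\sigma(d)\subseteq\sigma(b)\cap\sigma(c)$. By minimality, $\sigma(b)=\sigma(d)\subseteq\sigma(c)$.
\end{proof}

\section{Rickard idempotents and extended support}
\label{sect-extension}

For a thick subcategory $\bI$ of $\bK^c$, let $\bI^\perp$ consist of the objects $B\in\bK$ with $\Hom(a,B)=0$ for all $a\in\bI$. The Rickard idempotent functors come from the following theorem.

\begin{theorem}[{\cite[Lemmas 1.7 and 2.2]{Neeman}}]
\label{thm-neeman}
Each $A\in\bK$ lies in a distinguished triangle
\[
\Ga_\bI A\to A\to L_\bI A\to\Sigma\Ga_\bI A
\]
with $\Ga_\bI A\in\Loc(\bI)$ and $L_\bI A\in\bI^\perp$, and such a triangle is unique up to isomorphism. Moreover, $\Loc(\bI)\cap\bK^c=\bI$.
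\end{theorem}

We need three well-known properties; see \cite{BF} and \cite[Lemma 3.2.1]{NVY4}.

\begin{lemma}
\label{lem-idem}
Let $\bI$ be a thick ideal, $A\in\bK$ and $a\in\bK^c$.
\begin{enumerate}
\item $\Ga_\bI\unit\otimes A\cong\Ga_\bI A\cong A\otimes\Ga_\bI\unit$ and $L_\bI\unit\otimes A\cong L_\bI A\cong A\otimes L_\bI\unit$.
\item $L_\bI\unit\otimes a\cong0$ if and only if $a\in\bI$. In that case $\Ga_\bI\unit\otimes a\cong a$.
\item If $c\otimes A\cong0$ for all $c\in\bI$, then $\Ga_\bI\unit\otimes A\cong0$ and $L_\bI\unit\otimes A\cong A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Tensoring on either side with a compact object preserves $\bI$, and hence $\Loc(\bI)$. It also preserves $\bI^\perp$, because its left adjoint is given by tensoring with a dual and so preserves $\bI$. Both $\Loc(\bI)$ and $\bI^\perp$ are localizing, the latter because $\bI$ consists of compact objects. Since $\bK=\Loc(\bK^c)$, both are stable under tensoring with arbitrary objects. Now tensor the triangle $\Ga_\bI\unit\to\unit\to L_\bI\unit\to\Sigma\Ga_\bI\unit$ with $A$ on either side, and use the uniqueness in Theorem \ref{thm-neeman}.

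(2): We have $L_\bI a\cong0$ exactly when $a\in\Loc(\bI)\cap\bK^c=\bI$, and then $\Ga_\bI a\cong a$. Apply (1).

(3): The kernel of $-\otimes A$ is localizing and contains $\bI$, so it contains $\Ga_\bI\unit$. The second assertion follows from the triangle.
\end{proof}

Given a support datum $(X,\sigma)$ and $S\subseteq X$, write $\Ga_S$ and $L_S$ for $\Ga_{\Theta(S)}$ and $L_{\Theta(S)}$. This gives meaning to \eqref{eq-ext}. For the first assertion of Theorem \ref{thm-main}(1) we need a slight variant of that formula (see Remark \ref{rem-W}). Given a closed set $\cW(x)\subseteq X$ for each $x\in X$, put
\[
\ws_{\cW}(A):=\{x\in X:\Ga_{\cW(x)}\unit\otimes L_{\cZ(x)}\unit\otimes A\not\cong0\}.
\]
Thus $\ws=\ws_{\cV}$.

\begin{proposition}
\label{prop-extension}
Suppose that whenever $x\in\sigma(a)$, there is an object $b\in\langle a\rangle$ with $x\in\sigma(b)\subseteq\cW(x)$. Then $\ws_\cW$ is an extension of $\sigma$.
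\end{proposition}

\begin{proof}
Fix $x$ and let $F=\Ga_{\cW(x)}\unit\otimes L_{\cZ(x)}\unit\otimes-$. The kernel of $F$ is thick and closed under coproducts. By Lemma \ref{lem-idem}(1), it is stable under tensoring on both sides. This gives every requirement except agreement with $\sigma$ on $\bK^c$.

If $x\notin\sigma(a)$, then $Fa\cong0$ by \eqref{eq-Z} and Lemma \ref{lem-idem}(2). If $x\in\sigma(a)$, take $b$ as in the hypothesis. By Lemma \ref{lem-idem}(1) and (2), $Fb\cong L_{\cZ(x)}\unit\otimes b\not\cong0$. Since $b\in\langle a\rangle$, it follows that $Fa\not\cong0$.
\end{proof}

\section{Faithfulness of extended support}
\label{sect-faithful}

We first prove the criterion, and then compute the sets $\sigma_\bP$ in the three cases.

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
Suppose that every $\sigma_\bP$ has a generic point, and let $A\not\cong0$. Among the compact objects $a$ with $a\otimes A\not\cong0$, which include $\unit$, choose one with $\sigma(a)$ minimal. Then every object $c$ of
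\[
\bS:=\{c\in\bK^c:\sigma(c)\subsetneq\sigma(a)\}
\]
satisfies $c\otimes A\cong0$. The same holds for $c\in\thick(\bS)$, so $a\notin\thick(\bS)$. By rule (5) of Definition \ref{def-support} and \eqref{eq-thick}, $\thick(\bS)$ is a thick ideal. Lemma \ref{lem-prime} therefore gives a prime $\bP\supseteq\bS$ with $a\notin\bP$, and Lemma \ref{lem-least} gives $b\notin\bP$ with $\sigma(b)=\sigma_\bP\subseteq\sigma(a)$. As $b\notin\bS$, this containment is an equality. Hence $\sigma(a)=\cV(x)$ for some $x\in X$.

If $c\in\Theta(\cZ(x))$, then $\sigma(c\otimes a)\subseteq\sigma(a)\setminus\{x\}$, so $c\otimes a\in\bS$ and $c\otimes a\otimes A\cong0$. Parts (1), (3) and (2) of Lemma \ref{lem-idem}, in that order, now give
\begin{align*}
a\otimes\Ga_{\cV(x)}\unit\otimes L_{\cZ(x)}\unit\otimes A
&\cong\Ga_{\cV(x)}\unit\otimes L_{\cZ(x)}\unit\otimes a\otimes A\\
&\cong\Ga_{\cV(x)}\unit\otimes a\otimes A\\
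&\cong a\otimes A\not\cong0.
\end{align*}
Thus $x\in\ws(A)$.

Conversely, suppose that $\ws$ is nonempty on nonzero objects, and let $\bP$ be prime. By Lemma \ref{lem-least}, choose $b\notin\bP$ with $\sigma(b)=\sigma_\bP$. Let $L_\bP$ be the functor attached to the thick ideal $\bP$. Then $L_\bP\unit\otimes b\not\cong0$ by Lemma \ref{lem-idem}(2), so there is a point $x$ with
\[
\Ga_{\cV(x)}\unit\otimes L_{\cZ(x)}\unit\otimes L_\bP\unit\otimes b\not\cong0.
\]
The factors commute, so both $L_{\cZ(x)}\unit\otimes b$ and $\Ga_{\cV(x)}\unit\otimes L_\bP\unit$ are nonzero. The first fact says that $x\in\sigma(b)=\sigma_\bP$. By the second fact and Lemma \ref{lem-idem}(3), some $c\in\Theta(\cV(x))$ has $c\otimes L_\bP\unit\not\cong0$, that is, $c\notin\bP$. Therefore $x\in\sigma_\bP\subseteq\sigma(c)\subseteq\cV(x)$, and $x$ is a generic point of $\sigma_\bP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
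Condition (DCC) holds in each case. In (1) the space $X$ is Noetherian, and in (3) it is Noetherian as a continuous image of $\Spc\bK^c$. In (2), a chain $\sigma(a_1)\supseteq\sigma(a_2)\supseteq\cdots$ is the preimage under $\eta$ of the chain of closed sets $\suppB(a_1)\cap\dots\cap\suppB(a_n)$, which stabilizes.

In (1) and (2) the support is tensorial, and \eqref{eq-closure} gives
\begin{equation}
\label{eq-tensorial}
\sigma_\bP=\bigcap_{a\notin\bP}\eta^{-1}(\suppB(a))=\eta^{-1}(\overline{\{\bP\}}).
\end{equation}
Put $\cW(x):=\sigma_{\eta(x)}$, the intersection of all supports containing $x$. If $x\in\sigma(a)$, then $a\notin\eta(x)$, so Lemma \ref{lem-least} gives $b\in\langle a\rangle$ with $\sigma(b)=\cW(x)$. By Proposition \ref{prop-extension}, $\ws_\cW$ is an extension of $\sigma$.

(1): The first assertion has just been proved. Let $\rho$ be as stated. Since $\eta\rho(\bP)\subseteq\bP$, we have $\rho(\bP)\in\sigma_\bP$ by \eqref{eq-closure} and \eqref{eq-tensorial}. For any $y\in\sigma_\bP$, continuity gives
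\[
y=\rho\eta(y)\in\rho(\overline{\{\bP\}})\subseteq\cV(\rho(\bP)).
\]
So $\sigma_\bP=\cV(\rho(\bP))$. Taking $\bP=\eta(x)$ shows that $\cW(x)=\cV(x)$. The extension is therefore $\ws$, and it is faithful by Theorem \ref{thm-criterion}.

(2): Since $\sigma$ is realizing, $\cV(x)$ is a support, so $\cW(x)=\cV(x)$ and $\ws$ is an extension. The characterization of faithfulness is Theorem \ref{thm-criterion} together with \eqref{eq-tensorial}.

(3): Let $\bP$ be prime. We have $\rho(\bP)\in\sigma(a)$ for every $a\notin\bP$, so $\cV(\rho(\bP))\subseteq\sigma_\bP$. Given $a\notin\bP$, apply Lemma \ref{lem-least} to the support datum $\suppB$. By \eqref{eq-closure}, we obtain $b\in\langle a\rangle\setminus\bP$ with $\suppB(b)=\overline{\{\bP\}}$. Then
\[
\cV(\rho(\bP))\subseteq\sigma_\bP\subseteq\sigma(b)=\rho(\overline{\{\bP\}})\subseteq\cV(\rho(\bP)),
\]
so all these sets are equal. Every $x\in\sigma(a)$ is of the form $\rho(\bP)$ with $a\notin\bP$, and the corresponding $b$ has $\sigma(b)=\cV(x)$. Hence $\ws$ is an extension by Proposition \ref{prop-extension}. It is faithful by Theorem \ref{thm-criterion}.
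\end{proof}

\begin{remark}
\label{rem-W}
The sets $\cW(x)$ are needed only for the first assertion of (1), where \eqref{eq-ext} itself may fail to extend $\sigma$. For example, let $\bK$ be the derived category of a field, let $X$ be a discrete space with two points, and let $\sigma(a)=X$ for all $a\not\cong0$. This support is faithful and tensorial, but $\Theta(\cV(x))=0$ for both points, so $\ws(\unit)=\varnothing$. In \cite[Proposition 3.8]{CV} the extension property is proved for realizing supports, and for those $\cW=\cV$.
\end{remark}

\section{Application to finite tensor categories}
\label{sect-central}

Let $\bC$ be a finite tensor category over an algebraically closed field \cite{EGNO}. Its stable category $\underline{\bC}$ is the compact part of the rigidly-compactly-generated category $\bK=\underline{\operatorname{Ind}(\bC)}$ \cite[Appendix A]{NVY3}. Put $\Hom^\bullet(a,b)=\bigoplus_{i\geq0}\Hom_{\bK}(a,\Sigma^ib)$. This is a module over the graded-commutative algebra $R^\bullet=\Hom^\bullet(\unit,\unit)$.

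The \emph{categorical center} $C^\bullet\subseteq R^\bullet$ is the subalgebra generated by the maps $g:\unit\to\Sigma^i\unit$ for which $g\otimes\mathrm{id}_s$ and $\mathrm{id}_s\otimes g$ agree as maps $s\to\Sigma^is$, for every simple object $s$. The \emph{central cohomological support} is
\[
\suppC(a)=\{\fp\in\Proj C^\bullet:\fp\supseteq\operatorname{Ann}_{C^\bullet}\Hom^\bullet(a,a)\}.
\]
The modules $\Hom^\bullet(a,a)$ and $\Ext^\bullet_\bC(a,a)$ differ only in degree zero, where both are finite-dimensional. So the hypothesis of Theorem \ref{thm-central} says that each $\Hom^\bullet(a,a)$ is finitely generated over $C^\bullet$. This condition is called \emph{weak finite generation}, and we assume it from now on.

We use three results of \cite{NVY3} which hold under this assumption. All three are also used in \cite{CV}. For homogeneous $g\in C^\bullet$, let $Z(g)=\{\fp\in\Proj C^\bullet:g\in\fp\}$.
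\begin{enumerate}
\item[(C1)] $\suppC$ is a support datum \cite[Proposition 6.1.1]{NVY3}.
\item[(C2)] $\suppC(a\otimes\cone(g))=\suppC(a)\cap Z(g)$ \cite[Proposition 7.1.1]{NVY3}.
\item[(C3)] For a prime $\bP$, the homogeneous $g\in C^\bullet$ with $\cone(g)\notin\bP$ generate an ideal $\rho(\bP)\in\Proj C^\bullet$, and $\rho(\bP)\in\suppC(a)$ for all $a\notin\bP$ \cite[Theorem B(a),(c)]{NVY3}.
\end{enumerate}

No separate Noetherian hypothesis is needed, by the following observation.

\begin{lemma}
\label{lem-fg}
Under weak finite generation, $C^\bullet$ is a finitely generated algebra.
\end{lemma}

\begin{proof}
Up to a shift of grading, $R^{>0}$ is $\Hom^\bullet(\unit,\Sigma\unit)$. This is a direct summand of $\Hom^\bullet(a,a)$ for $a=\unit\oplus\Sigma\unit$. Hence $R^{>0}$ is finitely generated over $C^\bullet$, and so also as an ideal of $R^\bullet$. Since $R^0$ is finite-dimensional, induction on the degree shows that $R^\bullet$ is a finitely generated algebra.

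We finish with the argument of Artin and Tate \cite{AT}. Choose homogeneous elements $r_1=1,r_2,\dots,r_m$ which generate $R^\bullet$ both as an algebra and as a $C^\bullet$-module. Write $r_ir_j=\sum_l g_{ijl}r_l$ with homogeneous $g_{ijl}\in C^\bullet$, and let $D$ be the subalgebra generated by the $g_{ijl}$. By graded commutativity, $D$ is Noetherian and $\sum_l Dr_l$ is a subalgebra, which must be $R^\bullet$. The $D$-submodule $C^\bullet$ of $R^\bullet$ is therefore finitely generated, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-central}]
Let $\sigma=\suppC$. By (C1) and Lemma \ref{lem-fg}, it is a support datum satisfying (DCC). Given $\fp\in\sigma(a)$, choose homogeneous generators $g_1,\dots,g_n$ of $\fp$. By (C2), the object
\[
a\otimes\cone(g_1)\otimes\dots\otimes\cone(g_n)\in\langle a\rangle
\]
has support $\cV(\fp)$. So $\ws$ is an extension by Proposition \ref{prop-extension}.

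For a prime $\bP$, (C3) and the case $a=\unit$ of (C2) give
\[
\rho(\bP)\in\sigma_\bP\subseteq\bigcap_{\cone(g)\notin\bP}Z(g)=\cV(\rho(\bP)).
\]
Thus $\rho(\bP)$ is a generic point of $\sigma_\bP$, and $\ws$ is faithful by Theorem \ref{thm-criterion}.
\end{proof}

\begin{remark}
Theorem \ref{thm-central} makes no claim about the tensor product property for $\suppC$ or its extension. That property is still required in order to identify $\Spc\underline{\bC}$ with $\Proj C^\bullet$ by \cite[Theorem D]{NVY3}.
\end{remark}

\begin{thebibliography}{NVY22b}

\bibitem[AT51]{AT}
E.~Artin and J.~Tate, \emph{A note on finite ring extensions}, J. Math. Soc. Japan \textbf{3} (1951), 74--77.

\bibitem[Bal05]{Balmer}
P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem[BF11]{BF}
P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 1161--1185.

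\bibitem[BHS23]{BHS}
T.~Barthel, D.~Heard, and B.~Sanders, \emph{Stratification in tensor triangular geometry with applications to spectral Mackey functors}, Camb. J. Math. \textbf{11} (2023); arXiv:2106.15540.

\bibitem[BCR96]{BCR96}
D.~J. Benson, J.~F. Carlson, and J.~Rickard, \emph{Complexity and varieties for infinitely generated modules, II}, Math. Proc. Cambridge Philos. Soc. \textbf{120} (1996), 597--615.

\bibitem[BCR97]{BCR97}
D.~J. Benson, J.~F. Carlson, and J.~Rickard, \emph{Thick subcategories of the stable module category}, Fund. Math. \textbf{153} (1997), 59--80.

\bibitem[BIK08]{BIK}
D.~Benson, S.~B. Iyengar, and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 573--621.

\bibitem[BKS07]{BKS}
A.~B. Buan, H.~Krause, and \O.~Solberg, \emph{Support varieties: an ideal approach}, Homology Homotopy Appl. \textbf{9} (2007), 45--74.

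\bibitem[CV24]{CV}
M.~Cai and K.~B. Vashaw, \emph{Formal extension of noncommutative tensor-triangular support varieties}, arXiv:2410.00853.

\bibitem[DDM25]{DDM}
T.~De~Deyn and S.~K. Miller, \emph{Re-framing the classification of ideals in noncommutative tensor-triangular geometry}, arXiv:2510.23767.

\bibitem[EGNO15]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr., vol.~205, Amer. Math. Soc., 2015.

\bibitem[Fox79]{Foxby}
H.-B. Foxby, \emph{Bounded complexes of flat modules}, J. Pure Appl. Algebra \textbf{15} (1979), 149--172.

\bibitem[Kra23]{Krause}
H.~Krause, \emph{Central support for triangulated categories}, arXiv:2301.10464.

\bibitem[NVY22a]{NVY1}
D.~K. Nakano, K.~B. Vashaw, and M.~T. Yakimov, \emph{Noncommutative tensor triangular geometry}, Amer. J. Math. \textbf{144} (2022); arXiv:1909.04304.

\bibitem[NVY22b]{NVY2}
D.~K. Nakano, K.~B. Vashaw, and M.~T. Yakimov, \emph{Noncommutative tensor triangular geometry and the tensor product property for support maps}, Int. Math. Res. Not. IMRN (2022), 17766--17796.

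\bibitem[NVY23]{NVY4}
D.~K. Nakano, K.~B. Vashaw, and M.~T. Yakimov, \emph{A Chinese remainder theorem and Carlson's theorem for monoidal triangulated categories}, preprint, 2023.

\bibitem[NVY24]{NVY3}
D.~K. Nakano, K.~B. Vashaw, and M.~T. Yakimov, \emph{On the spectrum and support theory of a finite tensor category}, Math. Ann. \textbf{390} (2024); arXiv:2112.11170.

\bibitem[Nee92a]{NeemanChrom}
A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem[Nee92b]{Neeman}
A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{25} (1992), 547--566.

\bibitem[Ric97]{Rickard}
J.~Rickard, \emph{Idempotent modules in the stable category}, J. London Math. Soc. (2) \textbf{56} (1997), 149--170.

\bibitem[Row24]{Rowe}
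J.~Rowe, \emph{Noncommutative tensor triangular geometry: classification via Noetherian spectra}, Pacific J. Math. \textbf{330} (2024); arXiv:2308.14661.

\bibitem[Ste13]{Stevenson}
G.~Stevenson, \emph{Support theory via actions of tensor triangulated categories}, J. Reine Angew. Math. \textbf{681} (2013), 219--254.

\end{thebibliography}

\end{document}
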